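\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\Gc}{\mathcal G_{c\&c}}
\newcommand{\M}{\mathcal M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\RO}{RO}

\title{Winning strategies without $\sigma$-closed dense subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct in ZFC a complete Boolean algebra with the $(2^\omega)^+$-c.c.\ which has no $\sigma$-closed dense subset, although the second player wins both the descending chain game and the cut and choose game on it. This solves problems left open by Jech, by Zapletal, and by Jech and Shelah.
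\end{abstract}
\maketitle

Let $B$ be a complete Boolean algebra, let $B^+=B\setminus\{0\}$, and write $\cc=2^\omega$. We consider two of the games of length $\omega$ studied in \cite{Jech}. The \emph{descending chain game} $\G$ runs as follows:
\[
\begin{array}{lccccccc}
\text{I}&b_0&&b_1&&\dots&b_i&\\
\text{II}&&c_0&&c_1&\dots&&c_i
\end{array}
\qquad i<\omega.
\]
The moves belong to $B^+$ and satisfy $b_0\geq c_0\geq b_1\geq\dots$, and II wins if their meet is nonzero. In the \emph{cut and choose game} $\Gc$, I first names $p\in B^+$. In round $i$ he names $b_i\in B$, and II keeps one of $b_i$, $-b_i$. II wins if $p$ and the elements kept have a nonzero meet. A \emph{tactic} for II in $\G$ is a strategy of the form $c_i=t(b_i)$.

Each of the following properties implies the next:
\begin{itemize}
\item[(A)] $B^+$ has a $\sigma$-closed dense subset;
\item[(B)] II has a winning tactic in $\G$;
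\item[(C)] II has a winning strategy in $\G$;
\item[(D)] II has a winning strategy in $\Gc$.
\end{itemize}
For the first implication, II always moves into the dense set. For the last, II simulates a run of $\G$ below $p$ in which the $i$-th move of I decides $b_i$, and answers accordingly.

\begin{problem}[{\cite[Problem 1]{Zap}}]
Is there in ZFC an algebra satisfying {\rm(D)} but not {\rm(A)}?
\end{problem}

\begin{problem}[\cite{Jech}, \cite{JS}]
Is there in ZFC an algebra satisfying {\rm(C)} but not {\rm(A)}?
\end{problem}

Given a measurable cardinal, Prikry forcing satisfies (D) and not (A). Zapletal's approach to Problem 1 \cite[Theorems 2 and 3]{Zap} was to prove that (D) implies (C) if $B$ has the $\cc^+$-c.c.\ or if $0^\#$ does not exist; see also \cite{Vel}. In those cases Problem 1 reduces to Problem 2. On the latter, results of Foreman \cite{For}, Vojt\'a\v s \cite{Voj} and Veli\v ckovi\'c \cite{Vel} give:

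\begin{fact}
If $B$ has a dense subset of size at most $\cc$, then {\rm(C)} implies {\rm(A)}.
\end{fact}

The closest earlier result is that of Jech and Shelah \cite{JS}. They forced a model of GCH containing an algebra of density $\aleph_2$ with (C) and not (A), and they left the existence of a ZFC example open. A related consistency result for partial orders is in \cite{Zap2}. The recent papers \cite{HSTW} and \cite{Lev} develop other aspects of these games. We solve both problems, with no additional axioms.

\begin{theorem}
There is a complete Boolean algebra with the $\cc^+$-c.c.\ for which II has a winning strategy in $\G$ but no winning tactic.
\end{theorem}

By \cite{Jech}, every algebra with (C) embeds regularly into one with (A). So we obtain:

\begin{corollary}
Problems 1 and 2 have positive answers. Moreover, some complete Boolean algebra with a $\sigma$-closed dense subset has a complete subalgebra without one.
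\end{corollary}

The chain condition in Theorem 1 is optimal. An algebra without (A) has an atomless part, and there a binary tree of runs following a winning strategy produces an antichain of size $\cc$. Theorem 1 also shows that the conclusion (C) of \cite[Theorem 2]{Zap} cannot be strengthened to (A) in any model.

Strategies for longer games do not give (A) either. For regular uncountable $\kappa$, let $\G^\kappa$ be the version of $\G$ with $\kappa$ rounds in which I moves first in every round, limit rounds included. II wins if at each limit $\xi<\kappa$ the earlier moves have a nonzero meet.

\begin{theorem}
For every regular uncountable $\kappa$ there is a complete Boolean algebra for which II has a winning strategy in $\G^\kappa$ but no winning tactic in $\G$.
\end{theorem}

Finally, we reach the least density allowed by Fact 1, except in situations which require large cardinals.

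\begin{theorem}
An algebra as in Theorem 1 can be found with density $\cc^+$ in each of these cases:
\begin{enumerate}
\item $\cc>\aleph_1$, and either $\cc$ is regular or $\square_\cc$ holds;
\item $\cc=\aleph_1$, and either $2^{\aleph_1}=\aleph_2$ or there is an $(\omega_1,1)$-morass.
\end{enumerate}
In particular, such an algebra exists if $L$ has no inaccessible cardinal.
\end{theorem}

We do not know whether Theorem 3 holds with no hypothesis at all. The shortest solution of the two problems consists of Claims 1 and 5 and the proof of Theorem 2, which can be read on their own.

The distinction between strategies and tactics is familiar from the topological Banach--Mazur game, where Debs \cite{Debs} separated the two. There II needs only a point in the intersection, so that example does not apply to $\G$. In our algebras there are many counters, and I wins if he drives one of them to infinity. A strategy sees which counters are moving and stops them. A tactic sees only the current position, in which I can hide his counter among uncountably many others.

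For a partial order $P$ and $p\in P$, let $[p]$ be the corresponding element of $\RO(P)$. Recall that if $0\neq b\leq[p]$, then $[r]\leq b$ for some $r\leq p$.

\begin{claim}
Let $P$ be a partial order and $X$ a set. Suppose that for each $x\in X$ we have a nonempty set $O_x\subseteq P$ and a function $n_x\colon O_x\to\omega$, such that:
\begin{enumerate}
\item every $q\in O_x$ has an extension $q'\in O_x$ with $n_x(q')>n_x(q)$;
\item for each $x$ there are densely many $r\in P$ such that $n_x$ is bounded on the members of $O_x$ compatible with $r$;
\item whenever $q_x\in O_x$ for all $x\in X$, there is $p\in P$ such that for every $r\leq p$ some $x$ satisfies $p\leq q_x$ and $r\in O_x$.
\end{enumerate}
Then II has no winning tactic in $\G$ on $\RO(P)$.
\end{claim}

\begin{proof}
Let $t$ be a tactic. For $p\in P$ choose $\tau(p)\leq p$ with $[\tau(p)]\leq t([p])$. There is $x\in X$ such that every $q\in O_x$ has an extension $p$ with $\tau(p)\in O_x$. Otherwise we could choose a counterexample $q_x$ for every $x$, take $p$ from (3), and get a contradiction with $r=\tau(p)$.

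Fix such an $x$ and any $q_0\in O_x$. Given $q_i\in O_x$, choose $p_i\leq q_i$ with $\tau(p_i)\in O_x$. Then use (1) repeatedly to find $q_{i+1}\leq\tau(p_i)$ in $O_x$ with $n_x(q_{i+1})>i$. The moves $b_i=[p_i]$ are legal against $t$. If their meet were nonzero, it would lie above $[r]$ for some $r$ as in (2). This $r$ would be compatible with every $q_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix a set $H=\bigcup_{j<\omega_1}H_j$ such that every countable ordinal, every countable subset of $H$, and every subset of any $H_j$ belongs to $H$. For example, let $H=V_{\omega_1}$ and $H_j=V_j$. Note that $H$ is closed under pairs and countable sequences. Members of $K=H^{\omega_1}$ are called \emph{points}, and members of $H^{<\omega_1}$ are called \emph{nodes}. A node \emph{lies on} a set of points or nodes if it is an initial segment, not necessarily proper, of a member of that set.

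Let $R$ be the set of $\langle x,y\rangle\in K\times K$ such that for all $i,j<\omega_1$,
\[
\langle x\res i,y\res i\rangle\in H_j\quad\text{implies}\quad\langle x\res i,y\res i\rangle\in x(j).
\]
The set $R$ is closed: if a pair is not in $R$, then for some $l<\omega_1$ no pair agreeing with it below $l$ is in $R$. Put
\[
W=\{x\in K:\text{there is no }y\text{ with }\langle x,y\rangle\in R\}.
\]
The next claim is the usual diagonal argument for a universal analytic set; compare \cite{MV}.

\begin{claim}
For every $f\colon W\to K$ there is $\langle z,y\rangle\in R$ such that for each $i<\omega_1$ some $x\in W$ satisfies $x\res i=z\res i$ and $f(x)\res i=y\res i$.
\end{claim}

\begin{proof}
Let $S=\{\langle x\res i,f(x)\res i\rangle:x\in W,\ i<\omega_1\}$, and define $z\in K$ by $z(j)=S\cap H_j$. Then $\langle z,y\rangle\in R$ if and only if $\langle z\res i,y\res i\rangle\in S$ for all $i$. If $z\in W$, this holds for $y=f(z)$, contrary to the definition of $W$. So $z\notin W$, and any $y$ with $\langle z,y\rangle\in R$ works.
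\end{proof}

\begin{definition}
A set $A\subseteq K$ is \emph{tame} if there are points $a_k$ $(k<\omega_1)$ and a club $C\subseteq\omega_1$ such that
\[
\forall\delta\in C\ \forall x\in A\ \exists k<\delta\quad x\res\delta=a_k\res\delta.
\]
A set $Z\subseteq K$ is \emph{safe} if it is tame and there is a tame set $Y$ such that every $z\in Z$ has some $y\in Y$ with $\langle z,y\rangle\in R$.
\end{definition}

Both classes are closed under subsets. They are also closed under countable unions, as one sees by merging the enumerations and shrinking the clubs. All singletons are tame, and $\{z\}$ is safe when $z\notin W$. For each $\delta<\omega_1$, only countably many nodes of length less than $\delta$ lie on a given tame set. By Fodor's lemma each member of a tame set is one of the $a_k$, so tame sets have size at most $\aleph_1$.

\begin{claim}
If $x\in W$ and $Z$ is safe, then for all large enough $i<\omega_1$ the node $x\res i$ does not lie on $Z$.
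\end{claim}

\begin{proof}
Let $Y$ witness that $Z$ is safe, and let $\langle a_k:k<\omega_1\rangle$ and $C$ witness that $Y$ is tame. Since $\langle x,a_k\rangle\notin R$, there is $l(k)<\omega_1$ such that no member of $R$ agrees with $\langle x,a_k\rangle$ below $l(k)$. Take $\delta\in C$ closed under $l$. Suppose that $z\in Z$ and $z\res\delta=x\res\delta$. Choose $y\in Y$ with $\langle z,y\rangle\in R$, and $k<\delta$ with $y\res\delta=a_k\res\delta$. Then $\langle z,y\rangle$ contradicts the choice of $l(k)$. So every $i\geq\delta$ works.
\end{proof}

\begin{claim}
Suppose that $e_x\in H$ and a tame set $E_x$ are given for each $x\in W$. Then there are $z\in K\setminus W$ and $x_\xi\in W$ $(\xi<\omega_1)$ such that $x_\xi\res\xi=z\res\xi$ for all $\xi$, all the $e_{x_\xi}$ are equal, and $\bigcup_{\xi<\omega_1}E_{x_\xi}$ is tame.
\end{claim}

\begin{proof}
Let $\langle a^x_k:k<\omega_1\rangle$ and $C_x$ witness that $E_x$ is tame. Apply Claim 2 to the function
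\[
f(x)(i)=\bigl\langle e_x,\ \min(C_x\setminus(i+1)),\ \langle a^x_k\res i:k<i\rangle\bigr\rangle.
\]
We get $z\notin W$ and points $x_\xi\in W$ such that $x_\xi\res\xi=z\res\xi$, and $f(x_\xi)(i)=f(x_i)(i)$ whenever $i\leq\xi$. In particular, the $e_{x_\xi}$ are all equal. Also, the ordinal $g(i)=\min(C_{x_i}\setminus(i+1))$ belongs to $C_{x_\xi}$ for all $\xi\geq i$. Finally, there are points $a^*_k$ such that $a^{x_\xi}_k\res i=a^*_k\res i$ whenever $k<i\leq\xi$.

List all the points $a^*_k$ and $a^{x_\xi}_k$ as $\langle b_l:l<\omega_1\rangle$. There is a club of limit ordinals $\delta$ such that $\delta$ is closed under $g$, $\delta\in C_{x_\xi}$ for all $\xi<\delta$, and all $a^*_k$ and $a^{x_\xi}_k$ with $k,\xi<\delta$ are listed before $\delta$.

Take such a $\delta$ and a point $x\in E_{x_\xi}$. If $\xi<\delta$, then $x\res\delta=a^{x_\xi}_k\res\delta$ for some $k<\delta$. If $\xi\geq\delta$, then $\delta=\sup_{i<\delta}g(i)\in C_{x_\xi}$, so $x\res\delta=a^{x_\xi}_k\res\delta=a^*_k\res\delta$ for some $k<\delta$. In both cases $x\res\delta=b_l\res\delta$ for some $l<\delta$.
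\end{proof}

Let $P$ consist of the quadruples $p=\langle u_p,v_p,A_p,Z_p\rangle$ such that $u_p$ and $v_p$ are countable sets of nodes, $A_p\subseteq W$ is tame, $Z_p$ is safe, and:
\begin{itemize}
\item[(i)] no node of $v_p$ lies on $u_p$;
\item[(ii)] $u_p(x)$ is finite for every $x\in A_p$.
\end{itemize}
Here $u_p(x)=\{s\in u_p:s\subseteq x\}$ for any point $x$. Put $q\leq p$ if each coordinate of $q$ contains the corresponding coordinate of $p$, and:
\begin{itemize}
\item[(iii)] no node of $u_q\setminus u_p$ or of $v_q\setminus v_p$ lies on $Z_p$;
\item[(iv)] no node of $u_q\setminus u_p$ lies on $v_p$.
\end{itemize}
This relation is transitive, because the sets of forbidden nodes only grow. We show that $B=\RO(P)$ is as required.

Say that $p$ \emph{seals} a point $x$ if $x$ has an initial segment in $v_p$. Say that $p$ \emph{fixes} $x$ if $p$ seals $x$ or $x\in Z_p$. Then
\begin{equation}
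\text{if $p$ fixes $x$ and $q\leq p$, then }u_q(x)=u_p(x).\tag{$*$}
\end{equation}
For $x\in Z_p$ this follows from (iii). If $w\in v_p$ and $w\subseteq x$, a new node of $u_q(x)$ would be comparable with $w$, contrary to (iv) or to (i) for $q$.

Given $p$ and a countable set $E$ of points, there is $q\leq p$ which fixes all points of $E$ and has $u_q=u_p$. Indeed, add $E\setminus W$ to $Z_p$. For each $x\in E\cap W$, use Claim 3 to add to $v_p$ an initial segment of $x$ which is longer than all nodes of $u_p$ and does not lie on the original $Z_p$.

\smallskip
\emph{II has a winning strategy in $\G$.} When I plays $b_n$, II picks $p_n\in P$ with $[p_n]\leq b_n$, extending his previous condition $q_{n-1}$ if $n>0$. He picks witnesses $\langle a^n_k:k<\omega_1\rangle$ and $C_n$ for the tameness of $A_{p_n}$. Next he picks $\delta_n\in\bigcap_{m\leq n}C_m$ above all earlier $\delta_m$ and above the lengths of all nodes of $u_{p_n}$. Finally he takes $q_n\leq p_n$ fixing all $a^m_k$ with $m\leq n$ and $k<\delta_n$, and plays $[q_n]$.

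Let $r$ be the coordinatewise union of the $p_n$. To see that $r$ is a condition below all the $p_n$, only (ii) needs checking. The ordinal $\delta=\sup_n\delta_n$ belongs to every $C_m$, and all nodes of $u_r$ are shorter than $\delta$. Let $x\in A_{p_m}$. Choose $k<\delta$ with $x\res\delta=a^m_k\res\delta$, and $n\geq m$ with $k<\delta_n$. By $(*)$,
\[
u_r(x)=u_r(a^m_k)=u_{q_n}(a^m_k)=u_{q_n}(x),
\]
and the last set is finite because $x\in A_{q_n}$. So II wins.

\smallskip
\emph{$P$ has the $\cc^+$-c.c.} Consider $\cc^+$ conditions. We may assume that one $\delta<\omega_1$ exceeds the lengths of all nodes in their first two coordinates. For each of these conditions $p$, let $N_p$ be the countable set of nodes shorter than $\delta$ which lie on $u_p\cup v_p\cup A_p\cup Z_p$. Since $\cc^\omega=\cc$, the $\Delta$-system lemma gives two of the conditions, $p$ and $q$, such that for $N=N_p\cap N_q$ we have
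\[
u_p\cap N=u_q\cap N\quad\text{and}\quad v_p\cap N=v_q\cap N.
\]
Thus no node of $u_q\setminus u_p$ or $v_q\setminus v_p$ belongs to $N_p$, and symmetrically. This gives (i) and (ii) for the coordinatewise union of $p$ and $q$. It also gives (iii) and (iv) for that union relative to both $p$ and $q$. So $p$ and $q$ are compatible.

\smallskip
\emph{II has no winning tactic.} We apply Claim 1 with $X=W$,
\[
O_x=\{p:x\in A_p\text{ and $p$ does not seal }x\},\qquad n_x(p)=|u_p(x)|.
\]
The condition $\langle\emptyset,\emptyset,\{x\},\emptyset\rangle$ belongs to $O_x$. For (1), let $q\in O_x$. Add to $u_q$ an initial segment of $x$ which is longer than all nodes of $u_q\cup v_q$ and does not lie on $Z_q$. Clause (i) is preserved because $q$ does not seal $x$, and (ii)--(iv) are clear.

For (2), use the dense set of conditions $r$ which fix $x$. If $q\in O_x$ and $r'\leq q,r$, then $u_q(x)\subseteq u_{r'}(x)=u_r(x)$. The last set does not depend on $q$, and it is finite since $x\in A_{r'}$.

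For (3), let $q_x=\langle u_x,v_x,A_x,Z_x\rangle\in O_x$, and let $Y_x$ witness that $Z_x$ is safe. Apply Claim 4 to $e_x=\langle u_x,v_x\rangle$ and $E_x=A_x\cup Z_x\cup Y_x$. We obtain $z$, the points $x_\xi$, and a common value $\langle u,v\rangle$. The set $\bigcup_\xi A_{x_\xi}$ is tame, and $\bigcup_\xi Z_{x_\xi}$ is safe, as witnessed by $\bigcup_\xi Y_{x_\xi}$. Hence
\[
p=\Bigl\langle u,\ v,\ \bigcup_{\xi<\omega_1}A_{x_\xi},\ \{z\}\cup\bigcup_{\xi<\omega_1}Z_{x_\xi}\Bigr\rangle
\]
is a condition extending every $q_{x_\xi}$.

Let $r\leq p$, and choose $\xi$ above the lengths of all nodes of $v_r$. Suppose that some $w\in v_r$ is an initial segment of $x_\xi$. Then $w\subseteq z$, so $w\in v$ by (iii). This is impossible, since $q_{x_\xi}$ does not seal $x_\xi$. Therefore $r\in O_{x_\xi}$. This proves (3), and with it Theorem 1.
\end{proof}

Most of the remaining examples are sets of functions. Let $Q$ be the set of nonempty finite binary sequences in which only the last term may be $1$. A member of $Q$ is \emph{open} if it consists of zeros, and \emph{sealed} otherwise. To seal an open sequence is to append a $1$ to it.

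Fix a regular uncountable $\kappa$ and a set $X$. For partial functions $p,q$ from $X$ to $Q$, put $q\leq p$ if
\begin{itemize}
\item $\dom p\subseteq\dom q$, and $p(x)\subseteq q(x)$ for all $x\in\dom p$;
\item $p(x)\neq q(x)$ for fewer than $\kappa$ points $x\in\dom p$.
\end{itemize}
Orders which allow large domains but only small changes are known from mixed support forcing; see for example \cite{She}.

\begin{claim}
Let $P$ be a nonempty set of partial functions from $X$ to $Q$, ordered as above. Assume the following.
\begin{itemize}
\item[(a)] For all $p\in P$ and $x\in X$ there is $q\in P$ with $p\subseteq q$ and $x\in\dom q$. Also, $P$ is closed under changing fewer than $\kappa$ values of a function.
\item[(b)] If a descending sequence in $P$ of limit length less than $\kappa$ is eventually constant at each point of the union of its domains, then its pointwise limit is in $P$.
\item[(c)] Whenever $q_x\in P$ for all $x\in X$, there is $p\in P$ such that $q_x\subseteq p$ for at least $\kappa$ many $x$.
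\end{itemize}
Then on $\RO(P)$, II has a winning strategy in $\G^\kappa$ and no winning tactic in $\G$.
\end{claim}

\begin{proof}
We first check that $P$ is separative. Let $p\nleq q$. Suppose that for some $x\in\dom q$ the value $p(x)$ is undefined or does not extend $q(x)$. Then there is $s\in Q$ which is incomparable with $q(x)$ and extends $p(x)$ if that is defined. By (a), some $p'\leq p$ has $p'(x)=s$, and $p'$ is incompatible with $q$. If there is no such $x$, then $p$ and $q$ differ at $\kappa$ or more points of $\dom q$, so they are already incompatible. We may thus regard $P$ as a dense subset of $\RO(P)$.

In round $\xi$ of $\G^\kappa$, II picks $p_\xi\in P$ below the move of I. He considers the points $x$ such that $x\in\dom p_\eta$ and $p_\eta(x)\neq p_\xi(x)$ for some $\eta<\xi$. There are fewer than $\kappa$ of them. He seals the open values of $p_\xi$ at these points and plays the resulting condition.

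At a limit $\xi<\kappa$, each coordinate has either never changed or been sealed. So the pointwise limit $r$ of the $p_\eta$ $(\eta<\xi)$ exists, and it is in $P$ by (b). Since $\kappa$ is regular, $r$ differs from each $p_\eta$ at fewer than $\kappa$ points of $\dom p_\eta$. Hence $r$ is a lower bound, and II wins.

Now apply Claim 1. Let $O_x$ consist of the $p$ for which $p(x)$ is defined and open, and let $n_x(p)$ be the length of $p(x)$. By (a), $O_x$ is nonempty and (1) holds. The conditions with a sealed value at $x$ witness (2). For (3), take $p$ from (c). Any $r\leq p$ changes fewer than $\kappa$ values of $p$, so there is $x$ with $q_x\subseteq p$ and $r(x)=q_x(x)$. Then $p\leq q_x$ and $r\in O_x$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $X=(2^\kappa)^+$, and let $P$ be the set of all partial functions from $X$ to $Q$ of size at most $\kappa$. Clauses (a) and (b) of Claim 5 are clear. Given $\langle q_x:x\in X\rangle$, there are $(2^\kappa)^+$ many $x$ for which the domains of the $q_x$ form a $\Delta$-system. There are at most $2^\kappa$ functions from the root to $Q$, so for $\kappa$ many of these $x$ the functions $q_x$ agree on the root. Their union witnesses (c).
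\end{proof}

For Theorem 3 we need two tools. The first is Todor\v cevi\'c's function $\rho$; see \cite[Chapters 7 and 9]{Tod}.

\begin{fact}
Let $\mu$ be an uncountable cardinal which is regular or satisfies $\square_\mu$. There is $\rho\colon[\mu^+]^2\to\mu$ such that for $\alpha<\beta<\gamma<\mu^+$,
\[
\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},
\]
and the set $D(\nu,\beta)=\{\alpha<\beta:\rho(\alpha,\beta)\leq\nu\}$ has size less than $\mu$ for all $\nu<\mu$ and $\beta<\mu^+$.
\end{fact}

The second is Velleman's neat simplified morass \cite{Vm}.

\begin{fact}
If there is an $(\omega_1,1)$-morass, then there are nonzero countable ordinals $\theta_i$ $(i<\omega_1)$ and, with $\theta_{\omega_1}=\omega_2$, sets $\M_{ij}$ $(i<j\leq\omega_1)$ of strictly increasing maps from $\theta_i$ to $\theta_j$, such that:
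\begin{itemize}
\item[(M1)] $\M_{ij}$ is countable for $j<\omega_1$.
\item[(M2)] $\M_{ik}=\{g\circ f:f\in\M_{ij},\ g\in\M_{jk}\}$ for $i<j<k$.
\item[(M3)] $\M_{j,j+1}=\{\mathrm{id},d_j\}$, where for some $\sigma_j<\theta_j$ the map $d_j$ is the identity on $\sigma_j$ and sends $[\sigma_j,\theta_j)$ onto $[\theta_j,\theta_{j+1})$.
\item[(M4)] For limit $j\leq\omega_1$, the ranges of the maps in $\bigcup_{i<j}\M_{ij}$ cover $\theta_j$. Any two maps $f_l\in\M_{i_lj}$ $(l=0,1)$ factor as $f_l=g\circ f'_l$, with $i_0,i_1<k<j$, $f'_l\in\M_{i_lk}$ and a common $g\in\M_{kj}$.
\item[(M5)] If $f,g\in\M_{ij}$ and $\beta\in\ran f\cap\ran g$, then $\ran f\cap\beta=\ran g\cap\beta$.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem 3]
By Fact 1 it is enough to get density at most $\cc^+$. Claim 5 will be used with $\kappa=\omega_1$ and $X=\cc^+$.

\smallskip
\emph{Case (1).} Use Fact 2 with $\mu=\cc$. The two inequalities give
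\begin{equation}
\alpha\in D(\nu,\beta)\quad\text{implies}\quad D(\nu,\alpha)=D(\nu,\beta)\cap\alpha.\tag{$**$}
\end{equation}
Let $J$ be the family of countable unions of sets $D(\nu,\beta)$. It covers $X$ and has size at most $\cc^+$. Since $\cf\cc>\omega$, it follows from $(**)$ that each member of $J$ is contained in a single $D(\nu,\beta)$.

Consider the $\sigma$-algebra on $X$ generated by the sets
\[
E_{\nu,\tau}=\{\alpha:\otp D(\nu,\alpha)=\tau\}\qquad(\nu,\tau<\cc).
\]
There are at most $\cc$ measurable functions $\varphi\colon X\to Q$, where $Q$ is discrete. They play the role of the small dense family of functions in \cite{EK}. Let
\[
P=\{\varphi\res A:\varphi\text{ is measurable and }A\in J\}.
\]
Then $|P|\leq\cc^+$. Two restrictions of the same $\varphi$ are compatible, so $P$ has the $\cc^+$-c.c. It remains to check the hypotheses of Claim 5.

For (a), domains can clearly be enlarged. Let $A\in J$ and $A\subseteq D(\nu,\beta)$. By $(**)$, distinct points of $A$ lie in distinct pieces of the partition $\{E_{\nu,\tau}:\tau<\cc\}$. So countably many values of $\varphi\res A$ can be changed by redefining $\varphi$ to be constant on each of countably many pieces. This preserves measurability.

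For (b), let the sequence be $\langle\varphi_\eta\res A_\eta:\eta<\xi\rangle$, with $\xi$ countable. Let $\varphi(x)$ be the eventual value of $\varphi_\eta(x)$ if there is one, and $\langle1\rangle$ otherwise. Then $\varphi$ is measurable, and the limit is $\varphi\res\bigcup_\eta A_\eta$.

For (c), write $q_x=\varphi_x\res A_x$ with $A_x\subseteq D(\nu_x,\beta_x)$. Choose $\aleph_2$ many $x$ with the same $\varphi_x=\varphi$ and $\nu_x=\nu$. As $\cc\geq\aleph_2$, some $\gamma<\cc^+$ is above all their $\beta_x$. There is $\nu'\in[\nu,\cc)$ such that $\rho(\beta_x,\gamma)\leq\nu'$ for uncountably many of these $x$. This is immediate if $\cf\cc>\omega_1$, and follows from the pigeonhole principle if $\cf\cc=\omega_1$. By $(**)$, the condition $\varphi\res D(\nu',\gamma)$ contains all the corresponding $q_x$.

\smallskip
\emph{Case (2), with $2^{\aleph_1}=\aleph_2$.} By CH, in the proof of Theorem 1 we may take for $H$ the set of hereditarily countable sets, written as a union of $\aleph_1$ countable sets $H_j$. Since tame sets have size at most $\aleph_1$, the resulting partial order has size at most $2^{\aleph_1}$.

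\smallskip
\emph{Case (2), with a morass.} We need a coherent $\aleph_2$-Souslin tree closed under countable changes. We build countably many trees and show that one of them is Souslin. This device is adapted from the super-Souslin trees of Shelah and Stanley \cite{SS}. Two functions are \emph{comparable} if one contains the other.

\begin{claim}
Assume CH and that there is an $(\omega_1,1)$-morass. There is $e\colon[\omega_2]^2\to Q$ with the following properties.
\begin{enumerate}
\item For $\beta<\gamma<\omega_2$, we have $e(\alpha,\beta)=e(\alpha,\gamma)$ for all but countably many $\alpha<\beta$.
\item Let $T$ be the set of all $t\colon\beta\to Q$, $\beta<\omega_2$, which differ from $e(\cdot,\beta)$ on a countable set. Then $T$ does not have $\aleph_2$ pairwise incomparable members.
\end{enumerate}
\end{claim}

\begin{proof}
Use the notation of Fact 3, and put $\M_{jj}=\{\mathrm{id}\}$. By recursion on $j\leq\omega_1$ we define $e^n_j\colon[\theta_j]^2\to Q$ for $n<\omega$, so that
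\[
e^n_j(f(\alpha),f(\beta))=e^n_i(\alpha,\beta)\qquad\text{for }f\in\M_{ij}\text{ and }\alpha<\beta<\theta_i.
\]
The $e^n_0$ are arbitrary. At a limit $j$, the requirement determines $e^n_j$ consistently, by (M4). At $j+1$ it determines all values except those with $\sigma_j\leq\alpha<\theta_j\leq\beta$. For these we put $e^n_{j+1}(\alpha,\beta)=h^n_j(\alpha)$, where $h^n_j\colon\theta_j\to Q$ will be chosen below.

Whatever the choice of the $h^n_j$, the following holds for $f\in\M_{ij}$:
\begin{equation}
\text{if }\alpha<\beta<\gamma,\ \alpha\notin\ran f\text{ and }\beta,\gamma\in\ran f,\text{ then }e^n_j(\alpha,\beta)=e^n_j(\alpha,\gamma).\tag{$\dagger$}
\end{equation}
We prove this by induction on $j$; it is vacuous for $j=i$. Suppose that $f=g\circ f'$ with $f'\in\M_{ik}$, $g\in\M_{kj}$, $k<j$ and $\alpha\in\ran g$. Then the induction hypothesis for $f'$ applies. By (M4), such a factorization exists when $j$ is a limit. If $j=k+1$, factor $f$ through level $k$. The only remaining possibility is $g=d_k$ and $\sigma_k\leq\alpha<\theta_k\leq\beta$, and then both values equal $h^n_k(\alpha)$. This proves $(\dagger)$. By $(\dagger)$ and (M4), every $e^n_{\omega_1}$ satisfies (1).

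A \emph{pattern} $\pi$ consists of a level $j\leq\omega_1$, an ordinal $\beta^\pi<\theta_j$, and countable partial functions $m_n$ $(n<\omega)$ from $\beta^\pi$ to $Q$. It determines functions $t^\pi_n\colon\beta^\pi\to Q$, obtained by overwriting $e^n_j(\cdot,\beta^\pi)$ with $m_n$. A map $f\in\M_{jk}$ carries $\pi$ to the pattern $f\pi$ of level $k$ given by $f(\beta^\pi)$ and the functions $m_n\circ f^{-1}$. For patterns $\pi,\pi'$ of level $j$,
\begin{equation}
\text{if $t^\pi_n$ and $t^{\pi'}_n$ are comparable, then so are $t^{f\pi}_n$ and $t^{f\pi'}_n$.}\tag{$\ddagger$}
\end{equation}
On $\ran f$ the agreement is inherited, and off $\ran f$ it follows from $(\dagger)$.

By CH, we can list the patterns of countable level as $\langle\pi_j:j<\omega_1\rangle$, each occurring uncountably often. A \emph{colour of level $j$} is a pattern $f\pi_j$, where $\pi_j$ has level $i\leq j$ and $f\in\M_{ij}$. There are countably many colours of each level. For a colour $c$ of level $j$, its \emph{copies at level $k\geq j$} are the patterns $gc$ with $g\in\M_{jk}$.

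Every pattern $\pi$ of level $\omega_1$ is a copy of a colour. Indeed, let $\alpha$ range over the countable set $\{\beta^\pi\}\cup\bigcup_n\dom m_n$. By (M4) and (M2) there is one $i<\omega_1$ such that each set $\{\alpha,\beta^\pi\}$ is contained in the range of a map from $\M_{i\omega_1}$. By (M5), any one of these maps, say $f$, has all the $\alpha$ in its range. So $\pi=f\pi_j$ for some $j\geq i$, and we can factor $f$ through level $j$.

Assign pairwise almost disjoint infinite sets $a_c\subseteq\omega$ to the colours $c$. We maintain the following statement for $j\leq\omega_1$:
\begin{itemize}
\item[$(S_j)$] if $\pi$ and $\pi'$ are copies of $c$ at level $j$, then $t^\pi_n$ and $t^{\pi'}_n$ are comparable for all but finitely many $n\in a_c$.
\end{itemize}
A colour of level $j$ has only one copy at level $j$, so only colours of lower level matter. In particular $(S_0)$ holds. At limit stages, $(S_j)$ follows from (M4) and $(\ddagger)$.

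Assume $(S_j)$ for some $j<\omega_1$. Enumerate as $\langle c_l,\pi^l\rangle$, with indices in an initial segment of $\omega$, all pairs consisting of a colour and one of its copies at level $j$. For each fixed $N$ and all large $n$, the functions
\[
\{t^{\pi^l}_n:l<N,\ n\in a_{c_l}\}
\]
are pairwise comparable, by $(S_j)$ and almost disjointness. For each $n$ take the largest $N\leq n$ for which they are, and let $h^n_j\colon\theta_j\to Q$ extend them all. Then every copy $\pi$ of $c$ at level $j$ satisfies $t^\pi_n\subseteq h^n_j$ for almost all $n\in a_c$.

To check $(S_{j+1})$, by $(\ddagger)$ it is enough to compare $\mathrm{id}\,\pi$ with $d_j\pi'$, where $\pi$ and $\pi'$ are copies of $c$ at level $j$. If $\beta^{\pi'}<\sigma_j$, then $d_j\pi'=\mathrm{id}\,\pi'$ and $(\ddagger)$ applies again. Otherwise $t^{d_j\pi'}_n$ agrees with $t^{\pi'}_n$ on $\sigma_j$ and with $h^n_j$ on $[\sigma_j,\theta_j)$. Hence for almost all $n\in a_c$,
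\[
t^{\mathrm{id}\,\pi}_n=t^\pi_n\subseteq h^n_j\subseteq t^{d_j\pi'}_n.
\]
This completes the recursion.

Let $T_n$ be the set defined from $e^n_{\omega_1}$ as in (2). Suppose that each $T_n$ has pairwise incomparable members $s_{n,\xi}$ $(\xi<\omega_2)$. By (1), for each $\xi$ we can extend all the $s_{n,\xi}$ to a common length within their respective trees. So there is a pattern $\pi(\xi)$ of level $\omega_1$ with $s_{n,\xi}\subseteq t^{\pi(\xi)}_n$ for all $n$. There are only $\aleph_1$ colours, so for some $\xi\neq\eta$ the patterns $\pi(\xi)$ and $\pi(\eta)$ are copies of the same colour. By $(S_{\omega_1})$, the functions $s_{n,\xi}$ and $s_{n,\eta}$ are comparable for some $n$, a contradiction. Thus some $e^n_{\omega_1}$ satisfies (2).
\end{proof}

Let $P$ be the set $T$ of Claim 6, with the order of Claim 5. It has size $\aleph_2$ by CH, and it has the $\aleph_2$-c.c.\ by Claim 6(2). Clauses (a) and (b) follow from Claim 6(1).

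For (c), let $q_x\in T$ for $x<\omega_2$. If some function occurs uncountably often, we are done. Otherwise the $q_x$ form a tree of size $\aleph_2$ under inclusion. The levels of this tree have size at most $\aleph_1$, by Claim 6(2). So one of its members has uncountably many predecessors, and that member witnesses (c). This finishes case (2).

\smallskip
Finally, suppose that $L$ has no inaccessible cardinal. Then $0^\#$ does not exist, so Jensen's covering and square theorems give $\square_\mu$ for every singular cardinal $\mu$ \cite{Dev}. Also $\omega_2$ is not inaccessible in $L$, which implies that there is an $(\omega_1,1)$-morass; see \cite{Dev}, \cite{SS}. So one of the cases (1) and (2) applies.
\end{proof}

\begin{question}
Does ZFC prove that there is an algebra of density $\cc^+$ satisfying {\rm(C)} but not {\rm(A)}?
\end{question}

By Theorem 3, a model with no such algebra must be of one of two kinds. Either $\cc$ is singular and $\square_\cc$ fails, or CH holds, $2^{\aleph_1}>\aleph_2$ and $\omega_2$ is inaccessible in $L$.

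All our examples fail (A) because they fail (B). This suggests:

\begin{question}
Does {\rm(B)} imply {\rm(A)} for complete Boolean algebras?
\end{question}

\end{document}
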